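\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{\textsc{Rational Inattention and Outside Options}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which choice probabilities and consideration sets can be generated by rational inattention with Shannon costs when states, beliefs and payoffs are unobserved. The analyst sees choices from menus together with an outside option, which has a positive share and may stand for several actions. Two axioms, No Revealed Cycles and Locality, are necessary and sufficient. Both concern only alternatives that are never chosen from some menu, so every positive choice rule is consistent with the model. For positive rules on $n$ alternatives, $2n+1$ outside actions suffice, and any ranking of the alternatives by expected payoff fits the data. A single outside action does not suffice. The additional actions are therefore essential, although they can be chosen with arbitrarily small probability.
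\end{abstract}

\section{Introduction}

People rarely learn everything about their options before they choose. A household picks an insurance plan after reading a few of its terms, and a shopper never looks at most of the shelf. In the theory of rational inattention \citep{sims2003}, the decision maker (DM) chooses what to learn and pays a cost proportional to Shannon mutual information. This yields a tractable model of random choice \citep{mm2015}. It also yields a theory of consideration sets, since some available alternatives are optimally never chosen \citep{cdl2019}.

The behavioral foundations of the model, however, rest on unusually rich data. \citet{cdl2022} characterize it when the analyst observes choices separately in each state of the world. In most markets the analyst sees only how often each alternative is chosen from each menu, and does not know what the DM is uncertain about. For such data it is known that the model can violate regularity, so that it is not a random utility model \citep{mm2015}. To our knowledge, neither the choice probabilities nor the consideration sets that it can generate across menus have been characterized.

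We solve this problem for data with an \emph{outside option}. As is usual in demand analysis, the outside option records everything the DM may do other than choose from the menu: go to another store, postpone the purchase, or keep what she has. We treat it as a fixed set of actions that are always available and whose shares are observed only in total. States, prior and payoffs are the same in every menu, and the cost of information is always the Shannon cost.

Our main result, Theorem~\ref{thm:main}, characterizes the model with two axioms. The first, \textbf{No Revealed Cycles}, is a strong axiom of revealed preference for consideration sets. The second, \textbf{Locality}, says that alternatives which fail to attract attention when added separately also fail when added together. The axioms hold for any DM who maximizes a smooth and strictly concave function of her choice probabilities. The content of the theorem is that the Shannon cost adds nothing to them.

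In particular, every rule that gives positive probability to all available alternatives has a representation. The construction behind Theorem~\ref{thm:main} uses one outside action for each consideration set, and so may use exponentially many. Theorem~\ref{thm:positive} shows by a different argument that $2n+1$ outside actions reproduce any positive rule on $n$ alternatives, although such a rule has $n2^{n-1}$ degrees of freedom. It also shows that the data say nothing about which alternative has the higher expected payoff.

It is natural to ask whether the outside option really needs to stand for several actions. It does. With a single outside action, the model obeys a weak form of regularity (Proposition~\ref{prop:single}). Yet in both theorems all outside actions but one can be given arbitrarily small probability. Restrictions of this kind therefore disappear once the analyst allows that she may have overlooked some rarely chosen actions. We do not characterize the model with a prescribed number of outside actions, such as zero or one.

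Section~\ref{sec:model} presents the model and Section~\ref{sec:char} the axioms and results. Section~\ref{sec:disc} discusses behavioral implications, the relation to other models, and the literature. Proofs are in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Rational Inattention with an Outside Option}

Let $X$ be a set of $n\geq1$ alternatives. A menu is any subset $S\subseteq X$. The outside option, denoted by $o$, is available with every menu.

\begin{definition}
A \textbf{random choice rule} assigns to each menu $S$ numbers $p(x,S)\geq0$, $x\in X$, such that $p(x,S)=0$ for $x\notin S$ and
\[
p(o,S):=1-\sum_{x\in S}p(x,S)>0 .
\]
Its \textbf{consideration set} at $S$ is $\Gamma(S)=\{x: p(x,S)>0\}$. The rule is \textbf{positive} if $\Gamma(S)=S$ for every $S$.
\end{definition}

A positive outside share is thus a maintained assumption. A consideration set may be empty.

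The DM has a finite set $Y$ of \emph{outside actions}, disjoint from $X$. She is uncertain about a state in a finite set $\Omega$ and has a full support prior $\mu$. Action $a\in X\cup Y$ pays $u(a,\omega)$ in state $\omega$. Facing the menu $S$, she selects a strategy $P(\cdot\,|\,\omega)\in\Delta(S\cup Y)$ to maximize
\begin{equation}\label{eq:ri}
\sum_{\omega\in\Omega}\sum_{a\in S\cup Y}\mu(\omega)P(a|\omega)\Big[u(a,\omega)-\lambda\log\frac{P(a|\omega)}{P(a)}\Big],
\end{equation}
where $P(a)=\sum_\omega\mu(\omega)P(a|\omega)$ and $\lambda>0$. The second term is $\lambda$ times the mutual information between the state and the action.

\begin{definition}
The tuple $(Y,\Omega,\mu,u,\lambda)$ is a \textbf{Shannon representation} of $p$ if, for every menu $S$, problem \eqref{eq:ri} has a unique solution and this solution satisfies $P(x)=p(x,S)$ for all $x\in S$.
\end{definition}

Uniqueness rules out the trivial explanation that the DM is indifferent among all actions. Rescaling $u$ lets us take $\lambda=1$.

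We will also keep track of how the outside share is divided. A representation is \textbf{$\varepsilon$-concentrated} if there is $y_0\in Y$ such that, in every menu, the actions in $Y\setminus\{y_0\}$ are chosen with total probability less than $\varepsilon$.

\subsection{Reduction to Choice Probabilities}

Let $z_a(\omega)=\exp(u(a,\omega)/\lambda)$. For $q\in\Delta(X\cup Y)$, define
\begin{equation}\label{eq:V}
V(q)=\sum_{\omega\in\Omega}\mu(\omega)\log\big(q\cdot z(\omega)\big).
\end{equation}
The following result of \citet{mm2015} and \citet{cdl2019} reduces the DM's problem to the maximization of this concave function.

\begin{lemma}\label{lem:reduction}
A strategy solves \eqref{eq:ri} if and only if it has the form $P(a|\omega)=q_az_a(\omega)/(q\cdot z(\omega))$ for a maximizer $q$ of $V$ on $\Delta(S\cup Y)$. In that case $P(a)=q_a$ for all $a$. Moreover, $q\in\Delta(S\cup Y)$ is a maximizer if and only if
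\begin{equation}\label{eq:kkt}
\sum_{\omega\in\Omega}\mu(\omega)\frac{z_a(\omega)}{q\cdot z(\omega)}\leq1\quad\text{for all }a\in S\cup Y,\text{ with equality if }q_a>0 .
\end{equation}
\end{lemma}

Hence a Shannon representation amounts to a prior and strictly positive vectors $z(\omega)$ such that $V$ has a unique maximizer $q_S$ on each $\Delta(S\cup Y)$, and $q_S$ agrees with $p(\cdot,S)$ on $X$.

\section{Characterization}\label{sec:char}

Suppose that everything the DM ever chooses from $T$ is also available in $S$. Facing $S$, she could then learn and act exactly as she does when facing $T$. If she behaves differently, she reveals that she is strictly better off with $S$. Our first axiom requires these comparisons to be consistent.

\begin{axiom}[No Revealed Cycles]\label{ax:cycles}
For any menus $S_1,\dots,S_k$ and $S_{k+1}=S_1$, if $\Gamma(S_{i+1})\subseteq S_i$ for all $i\leq k$, then $p(\cdot,S_1)=\dots=p(\cdot,S_k)$.
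\end{axiom}

Taking $k=2$ shows that $p(\cdot,T)=p(\cdot,S)$ whenever $\Gamma(S)\subseteq T\subseteq S$. Removing alternatives that are never chosen has no effect. In particular, $\Gamma$ is an attention filter in the sense of \citet{mno2012}. The next example shows that the model implies more.

\begin{example}[Insufficiency of No Revealed Cycles]
Let $X=\{x,w\}$, with $\Gamma(\{x\})=\Gamma(\{w\})=\emptyset$ and $\Gamma(X)=X$. Axiom~\ref{ax:cycles} holds. In a Shannon representation, the DM would use the same lottery $q$ over outside actions in both singleton menus. Then \eqref{eq:kkt} would hold at $q$ for $x$ and for $w$. So $q$ would remain optimal when both are offered, contradicting $\Gamma(X)=X$.
\end{example}

The example turns on the fact that each rejected alternative is tested against the DM's current strategy one at a time. Our second axiom expresses this in terms of observables.

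\begin{axiom}[Locality]\label{ax:local}
If $\Gamma(S)=\Gamma(T)$, then $\Gamma(S\cup T)=\Gamma(S)$.
\end{axiom}

Locality does not imply No Revealed Cycles. To see this, take three alternatives, let $\Gamma$ select one alternative from each pair in a cyclic pattern, and let $\Gamma(S)=S$ otherwise. Together, the two axioms exhaust the content of the model.

\begin{theorem}\label{thm:main}
A random choice rule has a Shannon representation if and only if it satisfies No Revealed Cycles and Locality. In that case, for every $\varepsilon>0$, it has an $\varepsilon$-concentrated representation with at most $2^n+1$ outside actions.
\end{theorem}

We outline the proof of sufficiency. The axioms let us list the consideration sets so that each one contains an alternative that is missing from every menu generating a later one. We go down the list. At each step we add two states, which together act as a penalty on one linear function of the choice probabilities, and one outside action, which lets the DM escape the penalty when that function is low. The penalty is calibrated to make the observed behavior optimal for the current consideration set. Its coefficients on the missing alternatives are made so negative that the DM escapes it in all the menus treated before. There she uses the new outside action, with small probability, and her choices within $X$ do not change.

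Only the supports of $p$ enter the premises of the axioms, so the theorem also characterizes consideration sets.

\begin{corollary}\label{cor:sets}
A mapping $\Gamma$ with $\Gamma(S)\subseteq S$ is the consideration mapping of a rule with a Shannon representation if and only if (i) it satisfies Locality, and (ii) $\Gamma(S_{i+1})\subseteq S_i$ for all $i\leq k$, with $S_{k+1}=S_1$, implies $\Gamma(S_1)=\dots=\Gamma(S_k)$.
\end{corollary}

Necessity is immediate. For sufficiency, apply Theorem~\ref{thm:main} to the rule that gives probability $1/(n+1)$ to each member of $\Gamma(S)$.

\subsection{Positive Rules}

For a positive rule, the premise of either axiom forces the menus involved to coincide. Both axioms then hold automatically. Since every menu is now its own consideration set, the construction above uses $2^n+1$ outside actions. Far fewer are needed.

\begin{theorem}\label{thm:positive}
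Every positive random choice rule has, for every $\varepsilon>0$, an $\varepsilon$-concentrated Shannon representation with $2n+1$ outside actions. Moreover, given any linear order $\succ$ on $X$, the representation can be chosen so that
\[
x\succ w\quad\Longleftrightarrow\quad\sum_\omega\mu(\omega)u(x,\omega)>\sum_\omega\mu(\omega)u(w,\omega).
\]
\end{theorem}

The proof attaches two outside actions to each alternative $x$. One is used only when $x$ is available and the other only when it is not, so the pattern of outside actions in use records the menu. We fix the probabilities of all actions first, which makes \eqref{eq:kkt} linear in the prior. If no prior works, separation gives a family of deviations, one per menu, whose total gain is nonnegative in every conceivable state. The pair of actions attached to $x$ lets us discard from this family all the menus that do not contain $x$. Repeating the step isolates a single menu, where no such deviation exists.

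In terms of identification, the second part of the theorem is a negative result. An alternative that has the largest share in every menu containing it may have the lowest expected payoff.

\subsection{A Single Outside Action}

Neither theorem survives if the outside option is known to be one action. The model allows an alternative to gain share when the menu grows, but with a single outside action it limits how far this can go.

\begin{proposition}\label{prop:single}
Suppose $p$ has a Shannon representation with $|Y|=1$. Let $x\in S$ with $|S|\geq2$, and suppose that $p(o,\{x,w\})=p(o,S)$ for all $w\in S\setminus\{x\}$. Then
\[
p(x,S)\leq\max_{w\in S\setminus\{x\}}p(x,\{x,w\}).
\]
\end{proposition}

Regularity would impose the same inequality with a minimum in place of the maximum.

\begin{example}[Insufficiency of a single outside action]
Let $X=\{x,v,w\}$ and let the outside share be $0.1$ in every nonempty menu. Suppose $x$ is chosen with probability $0.1$ against either rival alone, and with probability $0.8$ from $X$. Complete these data to a positive rule. By Proposition~\ref{prop:single}, the rule has no representation with one outside action. By Theorem~\ref{thm:positive}, it has one with seven, six of which are almost never chosen.
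\end{example}

The smallest number of outside actions that accommodates every positive rule on $n\geq3$ alternatives thus lies between $2$ and $2n+1$. We do not know its exact value.

\section{Discussion}\label{sec:disc}

\subsection{Behavioral Implications}

\textbf{Attraction Effects and Choice Overload:} Adding an alternative may raise the share of an existing one \citep{huber1982}, and larger menus may push more people to the outside option \citep{iyengar2000}. Theorem~\ref{thm:positive} accommodates both effects, at any magnitude and in any combination of menus. For the same reason, positive shares alone cannot provide evidence against the model.

\medskip\noindent\textbf{Complementarities in Consideration:} Locality does not say that alternatives compete for attention. Let $X=\{x,v,w\}$, $\Gamma(X)=X$, and $\Gamma(S)=S\setminus\{x\}$ otherwise. This mapping satisfies the conditions of Corollary~\ref{cor:sets}, although $x$ is considered only when both rivals are present. What the model forbids is that $x$ and $w$ are each ignored when added to a menu alone, but attract attention when added together.

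\medskip\noindent\textbf{Testing the Model:} Any test that relies on shares alone, and that leaves the composition of the outside option unrestricted, must use alternatives that are available and never chosen. Otherwise the analyst needs further information, such as observed states or restrictions on payoffs.

\subsection{Unobservable Outside Shares}

Often the analyst does not see how frequently the DM walks away \citep{horan2019}. She then observes only shares $\tilde p(\cdot,S)\in\Delta(S)$ conditional on a choice from the nonempty menu $S$. Our characterization carries over. If the underlying rule satisfies the axioms, so do its conditional shares. Conversely, if $\tilde p$ satisfies them, then so does $p=(1-\delta)\tilde p$ for any $\delta\in(0,1)$, and Theorem~\ref{thm:main} applies. Since $\delta$ is arbitrary, the outside actions may have arbitrarily small total probability.

\subsection{Deliberate Randomization}

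Following \citet{machina1985}, one may suppose that the DM simply has a preference over her own choice probabilities. Let $K=\{r\in\R^X_+:\sum_xr_x\leq1\}$. Say that $p$ has a \emph{smooth perturbed utility representation} if there is a continuously differentiable, strictly concave function $G$ on $K$ such that $p(\cdot,S)$ maximizes $G$ among the vectors supported on $S$. This model places no structure on the DM's motive for randomizing. Nevertheless, it cannot be told apart from rational inattention.

\begin{proposition}\label{prop:pum}
A random choice rule has a Shannon representation if and only if it has a smooth perturbed utility representation.
\end{proposition}

\subsection{Related Literature}

\textbf{Foundations of Rational Inattention:} \citet{cd2015}, \citet{cdl2022} and \citet{denti2022} characterize models of costly information using state-dependent choice data. \citet{ddmo2017} use preferences over menus, and \citet{lin2022} uses stochastic choice among state-contingent acts. In all of these papers the analyst knows the state space. Closest to us are \citet{mm2015} and \citet{cdl2019}, who solve the DM's problem for given primitives. We use their solution and ask the converse question. \citet{fmps2020} show that additive random utility models can be interpreted as rational inattention when the cost function is adapted to the model. Here the cost function is fixed, and the rules we obtain extend well beyond random utility.

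\medskip\noindent\textbf{Choice With an Outside Option:} An outside option is standard in models of random consideration \citep{manzini2014}. \citet{lss2025} study random utility when it aggregates several alternatives whose composition may vary across menus. Our set of outside actions does not vary. Under random utility, a fixed set would preserve regularity. Under rational inattention it does not, because the DM's use of outside actions changes what she finds worth learning.

\medskip\noindent\textbf{Revealed Preference and Optimization:} The proof of Theorem~\ref{thm:main} builds a concave objective along a revealed preference order, in the tradition of \citet{afriat1967} and \citet{cr1987}. The device of fixing parameters in order, each one sufficiently large given the earlier ones, also appears in the construction of attention weights by \citet{ks2021}. The additional difficulty here is that the objective must have the form \eqref{eq:V}. Finally, the conditions in Corollary~\ref{cor:sets} are familiar in computational geometry. They describe the LP-type problems of \citet{sw1992}, or the acyclic violator spaces of \citet{gmrs2008}, in which every set has a unique basis. We borrow the name Locality from that literature.

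\appendix
\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Necessity}

Take a Shannon representation, and let $q_S$ be the unique maximizer of $V$ on $\Delta(S\cup Y)$. If $\Gamma(S_{i+1})\subseteq S_i$, then $q_{S_{i+1}}\in\Delta(S_i\cup Y)$, so $V(q_{S_i})\geq V(q_{S_{i+1}})$. Along a cycle all these values are equal, and uniqueness gives $q_{S_1}=\dots=q_{S_k}$. This proves No Revealed Cycles.

If $\Gamma(S)=\Gamma(T)$, the same argument with $k=2$ gives $q_S=q_T$. This vector satisfies \eqref{eq:kkt} on $S\cup Y$ and on $T\cup Y$, and hence on $S\cup T\cup Y$. So $q_{S\cup T}=q_S$, which proves Locality.

\subsubsection{Sufficiency}

Let $\mathcal B=\{\Gamma(S):S\subseteq X\}$ and $m=|\mathcal B|\leq2^n$. By No Revealed Cycles with $k=2$, menus with the same consideration set have the same choice probabilities. For $B\in\mathcal B$, let $M(B)$ be the union of all menus $S$ with $\Gamma(S)=B$. By Locality, $\Gamma(M(B))=B$.

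Draw an arc from $B$ to $B'\neq B$ if $B'\subseteq M(B)$. Applying No Revealed Cycles to the menus $M(B)$ shows that this graph has no directed cycle. We can therefore list $\mathcal B$ as $B_1,\dots,B_m$ with every arc pointing forward. Write $M_j=M(B_j)$ and $p_j=p(\cdot,M_j)\in K$. The vector $p_j$ has support $B_j$, so
\begin{equation}\label{eq:order}
\sum_{x\notin M_j}p_i(x)>0\qquad\text{whenever }i<j .
\end{equation}
Fix $\rho>0$ smaller than $\varepsilon$ and than every outside share $p(o,S)$.

For $b\in\R$ and $0<\theta<1/(|b|+1)$, put $\kappa=(1-\theta^2(b+1)^2)/(2\theta^2)>0$ and define, for $|t|<1/\theta$,
\begin{equation}\label{eq:psi}
\psi_{b,\theta}(t)=\kappa(1+\theta b)\log(1+\theta t)+\kappa(1-\theta b)\log(1-\theta t).
\end{equation}
Both coefficients are positive, so this function is strictly concave. Its derivative is
\[
\psi_{b,\theta}'(t)=\frac{2\kappa\theta^2(b-t)}{1-\theta^2t^2}.
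\]
The derivative vanishes at $b$, is negative to the right of $b$, and equals $-1$ at $b+1$. It follows that $t\mapsto\psi_{b,\theta}(\max\{t,b\})$ is concave and continuously differentiable, with derivative $\psi'_{b,\theta}(\max\{t,b\})$.

\begin{lemma}\label{lem:G}
There are $a_j\in\R^X$, $b_j\in\R$, $L_j>0$ and $\theta_j>0$, for $j=1,\dots,m$, such that
\begin{enumerate}
\item[(a)] $\theta_j\max\{\|a_j\|_\infty,\,L_j,\,|b_j|+1\}<1$ for all $j$;
\item[(b)] $s_{ij}:=\max\{b_j-a_j\cdot p_i,0\}/L_j\leq\rho/m$ for all $i,j$;
\item[(c)] with $\psi_j=\psi_{b_j,\theta_j}$, the function
\[
G(r)=\sum_{x\in X}\log(1+r_x)+\sum_{j=1}^m\psi_j\big(\max\{a_j\cdot r,\,b_j\}\big),\qquad r\in K,
\]
satisfies $\partial_xG(p_i)=0$ for $x\in B_i$ and $\partial_xG(p_i)=-1$ for $x\in M_i\setminus B_i$, for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_j$ denote the function in (c) with the second sum stopped at $j$. We choose the parameters by induction so that $G_j$ has the required derivatives at $p_1,\dots,p_j$. The function $G_0$ involves no parameters. Given $G_{j-1}$ and a number $N>0$, let
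\[
a_j(x)=\begin{cases}
\partial_xG_{j-1}(p_j)&\text{if }x\in B_j,\\
\partial_xG_{j-1}(p_j)+1&\text{if }x\in M_j\setminus B_j,\\
-N&\text{if }x\notin M_j,
\end{cases}
\qquad\qquad b_j=a_j\cdot p_j-1 .
\]
The number $b_j$ does not depend on $N$, because $p_j$ is supported on $B_j$. By \eqref{eq:order}, we can take $N$ so large that $a_j\cdot p_i<b_j$ for all $i<j$. Next take $L_j$ large enough for (b), and then $\theta_j$ small enough for (a). By (a), $G_j$ is well defined and continuously differentiable on $K$, and
\[
\nabla G_j(r)=\nabla G_{j-1}(r)+\psi_j'\big(\max\{a_j\cdot r,b_j\}\big)\,a_j .
\]
At $p_i$ with $i<j$, the last term is $\psi_j'(b_j)a_j=0$, so the earlier conditions are preserved. At $p_j$ it is $\psi_j'(b_j+1)a_j=-a_j$, which gives the required derivatives on $M_j$.
\end{proof}

We now define the representation. Let $Y=\{y_0,y_1,\dots,y_m\}$. There are $n+2m$ states, each with a positive weight.
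\begin{itemize}
\item For each $x\in X$, there is a state of weight $1$ in which $z_x=2$ and $z_a=1$ for all other actions $a$.
\item For each $j$ and each sign $\pm$, there is a state of weight $\kappa_j(1\pm\theta_jb_j)$, where $\kappa_j$ is the constant in \eqref{eq:psi} for $\psi_j$. In this state, $z_x=1\pm\theta_ja_j(x)$ for $x\in X$, $z_{y_j}=1\pm\theta_jL_j$, and $z_y=1$ for all other $y\in Y$.
\end{itemize}
By (a), every $z_a(\omega)$ is positive. Let $u=\log z$ and $\lambda=1$, and let $\mu$ be proportional to the weights.

Identify $q\in\Delta(X\cup Y)$ with $(r,s)$, where $r_x=q_x$ and $s_j=q_{y_j}$ for $j\geq1$. The remaining probability goes to $y_0$. Then $V$ is a positive multiple of
\[
U(r,s)=\sum_{x\in X}\log(1+r_x)+\sum_{j=1}^m\psi_j(a_j\cdot r+L_js_j).
\]
The linear map $(r,s)\mapsto\big(r,(a_j\cdot r+L_js_j)_j\big)$ is injective, so $U$ is strictly concave. In particular, the maximizer is unique in every menu.

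Fix a menu $S$ and let $\Gamma(S)=B_i$, so that $B_i\subseteq S\subseteq M_i$ and $p(\cdot,S)=p_i$. Consider the point $(p_i,s_i)$, where $s_i=(s_{ij})_j$. By (b), $\sum_js_{ij}\leq\rho<p(o,S)$, so this point is feasible. We have $a_j\cdot p_i+L_js_{ij}=\max\{a_j\cdot p_i,b_j\}$, and therefore
\[
\frac{\partial U}{\partial r_x}(p_i,s_i)=\partial_xG(p_i),\qquad
\frac{\partial U}{\partial s_j}(p_i,s_i)=L_j\,\psi_j'\big(\max\{a_j\cdot p_i,b_j\}\big).
\]
By (c), the first derivative is zero for $x\in B_i$ and negative for $x\in S\setminus B_i$. The second is never positive, and it is zero when $s_{ij}>0$. Thus every feasible coordinate has a nonpositive derivative, and every positive coordinate has derivative zero. By concavity, $(p_i,s_i)$ maximizes $U$ over the feasible set for $S$.

By Lemma~\ref{lem:reduction}, we have a Shannon representation of $p$ with $m+1\leq2^n+1$ outside actions. It is $\varepsilon$-concentrated because $\rho<\varepsilon$. \qed

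\subsection{Proof of Theorem~\ref{thm:positive}}

Let $Y=\{y_0\}\cup\{x^+,x^-:x\in X\}$ and $A=X\cup Y$. Write $e_a$ for the unit vectors of $\R^A$ and $\one$ for the vector of ones. Choose $\delta>0$ smaller than every $p(x,S)$ with $x\in S$. Then choose $\eta>0$ such that $\eta(1+n\delta)$ is smaller than $\varepsilon$ and than every outside share. Define $q_S\in\Delta(S\cup Y)$ by $q_S(x)=p(x,S)$ for $x\in X$ and
\[
\big(q_S(x^+),\,q_S(x^-)\big)=\begin{cases}
\big(\eta(p(x,S)-\delta),\;0\big)&\text{if }x\in S,\\
\big(0,\;\eta\delta\big)&\text{if }x\notin S.
\end{cases}
\]
The actions $x^\pm$ receive total probability at most $\eta(1+n\delta)$. The remainder goes to $y_0$, so $q_S(y_0)>0$. For each $x\in X$, the vector
\[
v_x=\eta e_x+e_{x^-}-e_{x^+}-\eta\delta\one
\]
satisfies
\begin{equation}\label{eq:orth}
q_S\cdot v_x=0\qquad\text{for every menu }S .
\end{equation}

Call $d_S\in\R^A$ a \emph{deviation at $S$} if $d_S\cdot\one=0$, $d_S(x)=0$ for $x\in X\setminus S$, and $d_S(a)\geq0$ whenever $q_S(a)=0$. Its \emph{gain} at $z\in\R^A_{++}$ is
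\[
f_S(z)=\frac{d_S\cdot z}{q_S\cdot z}.
\]

\begin{lemma}\label{lem:dev}
If $(d_S)_{S\subseteq X}$ are deviations with $\sum_Sf_S(z)\geq0$ for all $z\in\R^A_{++}$, then $d_S=0$ for every $S$.
\end{lemma}

\begin{proof}
For $T\subseteq X$, let $F_T=\sum_{S\supseteq T}f_S$. By hypothesis, $F_\emptyset\geq0$ on $\R^A_{++}$. We first show that if $F_T\geq0$ and $x\notin T$, then $F_{T\cup\{x\}}\geq0$.

Split the menus containing $T$ into the family $\mathcal S_0$ of those without $x$ and the family $\mathcal S_1$ of those with $x$. For $k=0,1$, put
\[
\alpha_k=\sum_{S\in\mathcal S_k}d_S(x^-),\qquad\beta_k=\sum_{S\in\mathcal S_k}d_S\cdot v_x .
\]
Consider $z=\one+te_{x^-}+\tau v_x$, which is positive when $t$ and $\tau$ are near zero. By \eqref{eq:orth}, $q_S\cdot z$ equals $1+\eta\delta t$ on $\mathcal S_0$ and $1$ on $\mathcal S_1$. Hence
\[
0\leq F_T(z)=\frac{t\alpha_0+\tau\beta_0}{1+\eta\delta t}+t\alpha_1+\tau\beta_1 .
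\]
The right side vanishes at $t=\tau=0$, so its gradient vanishes there. That is, $\alpha_0+\alpha_1=0$ and $\beta_0+\beta_1=0$. The inequality becomes
\[
(t\alpha_0+\tau\beta_0)\,\frac{\eta\delta t}{1+\eta\delta t}\leq0 .
\]
Taking $t=\tau^2$ gives $\tau^2\alpha_0+\tau\beta_0\leq0$ for small $\tau$ of either sign, so $\beta_0=0$.

For $S\in\mathcal S_0$, we have $d_S(x)=0$ and $d_S\cdot\one=0$, so $d_S\cdot v_x=d_S(x^-)-d_S(x^+)$. Also $d_S(x^+)\geq0$, because $q_S(x^+)=0$. Therefore $\beta_0=0$ implies
\[
\alpha_0=\sum_{S\in\mathcal S_0}d_S(x^+)\geq0 .
\]
For $S\in\mathcal S_1$, we have $d_S(x^-)\geq0$, because $q_S(x^-)=0$. Since $\alpha_0+\alpha_1=0$, it follows that $\alpha_0=0$ and that $d_S(x^-)=0$ for every $S\in\mathcal S_1$.

The gains $f_S$ with $S\in\mathcal S_1$ thus do not depend on the coordinate $z_{x^-}$. Fix any $z\in\R^A_{++}$ and send this coordinate to infinity. The sum of the gains over $\mathcal S_0$ tends to $\alpha_0/(\eta\delta)=0$, while the sum over $\mathcal S_1$ stays equal to $F_{T\cup\{x\}}(z)$. So $F_{T\cup\{x\}}(z)\geq0$, as claimed.

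By induction, $F_T\geq0$ for every $T$. If some deviation is nonzero, take $T$ maximal under inclusion with $d_T\neq0$. Then $F_T=f_T$, so $d_T\cdot z\geq0$ for all positive $z$. This gives $d_T\geq0$. Together with $d_T\cdot\one=0$, it forces $d_T=0$, a contradiction.
\end{proof}

Let $I=\{(S,a):S\subseteq X,\ a\in S\cup Y\}$, and define $\varphi:\R^A_{++}\to\R^I$ by
\[
\varphi(z)_{S,a}=\frac{z_a}{q_S\cdot z}-1 .
\]
Let $C$ be the set of finite nonnegative combinations of values of $\varphi$. Let $D$ be the set of $h\in\R^I$ such that $h_{S,a}=0$ when $q_S(a)>0$ and $h_{S,a}<0$ when $q_S(a)=0$. Both sets are nonempty, convex and invariant under positive scaling, and $D$ is relatively open.

\begin{lemma}\label{lem:sep}
The relative interior of $C$ meets $D$.
\end{lemma}

\begin{proof}
Two nonempty convex sets whose relative interiors are disjoint can be separated by a hyperplane that does not contain both \citep[Theorem 11.3]{rock1970}. Suppose this applies to $C$ and $D$. By scale invariance, there is then $c\in\R^I$ with $c\cdot g\geq0$ on $C$ and $c\cdot h\leq0$ on $D$, such that $c$ does not vanish on all of $C\cup D$. The inequality on $D$ gives $c_{S,a}\geq0$ whenever $q_S(a)=0$.

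Regard $c_S=(c_{S,a})_a$ as a vector in $\R^A$ that is zero on $X\setminus S$, and put $d_S=c_S-(c_S\cdot\one)q_S$. Each $d_S$ is a deviation at $S$, and
\[
\sum_Sf_S(z)=c\cdot\varphi(z)\geq0\qquad\text{for all }z\in\R^A_{++}.
\]
By Lemma~\ref{lem:dev}, every $d_S$ is zero. Hence $c\cdot\varphi$ is identically zero, so $c$ vanishes on $C$. Also each $c_S$ is a multiple of $q_S$, so $c$ vanishes on $D$. This is a contradiction.
\end{proof}

Take $h\in D$ in the relative interior of $C$. Choose finitely many points of $C$ whose convex hull $H$ contains a neighborhood of $h$ in the linear span of $C$. Then there is a finite set $Z\subseteq\R^A_{++}$ such that every point of $H$ is a nonnegative combination of $\{\varphi(z):z\in Z\}$, with coefficients bounded by a constant.

Let $k(x)$ be the position of $x$ in the order $\succ$, with $k(x)=1$ for the best alternative. For $N\geq0$, define $z^N$ by $z^N_x=e^{-Nk(x)}$ on $X$ and $z^N_y=1$ on $Y$. Since $q_S\cdot z^N\geq q_S(y_0)>0$, the vectors $\varphi(z^N)$ are bounded uniformly in $N$. So there is $\gamma>0$, independent of $N$, such that
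\[
h-\gamma\varphi(z^N)-\gamma\sum_{a\in A}\varphi(\one+e_a)\in H .
\]
We can therefore write $h=\sum_\omega w(\omega)\varphi(z(\omega))$ as a finite sum with positive weights. The states consist of $z^N$ and the vectors $\one+e_a$, each with weight $\gamma$, and of some members of $Z$, with weights bounded independently of $N$. Let $\mu$ be proportional to $w$, and let $u=\log z$ and $\lambda=1$.

Because $h\in D$, each $q_S$ satisfies \eqref{eq:kkt}. The states $\one+e_a$ contribute a positive multiple of $\sum_a\log(1+q_a)$ to $V$, so $V$ is strictly concave and $q_S$ is the unique maximizer. By Lemma~\ref{lem:reduction}, this is a Shannon representation of $p$. It has $2n+1$ outside actions and is $\varepsilon$-concentrated by the choice of $\eta$. Finally, as $N\to\infty$,
\[
\sum_\omega w(\omega)u(x,\omega)=-\gamma Nk(x)+O(1).
\]
For large $N$, expected payoffs are therefore ordered by $\succ$. \qed

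\subsection{Proof of Proposition~\ref{prop:single}}

Let $Y=\{y\}$, $\rho=p(o,S)$ and $\sigma=1-\rho$. For $r\in\Delta(S\setminus\{x\})$ and $t\in[0,\sigma]$, define the concave function
\[
g_r(t)=V\big(te_x+(\sigma-t)r+\rho e_y\big).
\]
Its derivative is
\[
g_r'(t)=\sum_\omega\mu(\omega)\,\frac{z_x(\omega)-r\cdot z(\omega)}{tz_x(\omega)+(\sigma-t)\,r\cdot z(\omega)+\rho z_y(\omega)} .
\]
Fix $t<\sigma$ and a state, and write $\zeta=r\cdot z$ and $c=tz_x+\rho z_y>0$. The fraction equals
\[
-\frac1{\sigma-t}+\frac{z_x+c/(\sigma-t)}{c+(\sigma-t)\zeta},
\]
which is convex in $\zeta>0$. Hence
\begin{equation}\label{eq:jensen}
g_r'(t)\leq\sum_{w\in S\setminus\{x\}}r_w\,g_{e_w}'(t).
\end{equation}

Suppose the conclusion fails, and choose $t$ with $\max_wp(x,\{x,w\})<t<p(x,S)\leq\sigma$. The outside share in $\{x,w\}$ is $\rho$, so $p(x,\{x,w\})$ is the unique maximizer of $g_{e_w}$. By concavity, $g_{e_w}'(t)<0$ for every $w$. By \eqref{eq:jensen}, $g_r'(t)<0$ for every $r$.

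Now let $r$ be the distribution of choices from $S$ conditional on $S\setminus\{x\}$, or any distribution if that event has probability zero. Then $g_r$ is maximized at $p(x,S)>t$. So $g_r'(t)\geq0$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:pum}}

By Theorem~\ref{thm:main}, it is enough to show that smooth perturbed utility is characterized by the two axioms. If they hold, the function $G$ in Lemma~\ref{lem:G} is continuously differentiable and strictly concave. By part (c) of that lemma, $p_i$ maximizes $G$ among the vectors supported on any $S$ with $B_i\subseteq S\subseteq M_i$. So $G$ represents $p$.

Conversely, suppose some $G$ represents $p$. Maximizers are unique by strict concavity, and No Revealed Cycles follows as in the proof of Theorem~\ref{thm:main}. If $\Gamma(S)=\Gamma(T)$, then $p(\cdot,S)=p(\cdot,T)=:r$. The outside share is positive, so the first-order conditions give $\partial_xG(r)\leq0$ for all $x\in S\cup T$, with equality when $r_x>0$. Hence $r$ is also the maximizer for $S\cup T$, and Locality holds. \qed

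\end{document}
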